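\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{Claim}{Claim}
\newtheorem*{case1}{Case 1}
\newtheorem*{case2}{Case 2}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\CL}{\mathcal L}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathsf P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\xx}{\mathbf x}
\newcommand{\coc}{{}^{\frown}}
\newcommand{\lex}{<_{lex}}
\newcommand{\treo}{\omega^{<\omega}}
\newcommand{\tree}{2^{<\omega}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Th}{Th}
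\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Preservation of NATP under fusions over a stable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that NATP is preserved by every interpolative fusion over a stable base, with no assumption on algebraic closure or on amalgamation. The same proof shows that NSOP$_1$ is preserved, which removes a hypothesis from a theorem of Kruckman, Tran and Walsberg.

Both results have a form for existential formulas that does not require the fusion to exist. In that form we show that stability of the base is the optimal hypothesis.

As applications, NATP is preserved by Winkler's generic expansions, by generic Skolemization and by parametrization. Finally, we give a fusion of two NIP theories over pure sets which is NATP and has the comb tree property. Hence NATP is strictly weaker than NCTP and NBTP, and it does not imply New Kim's Lemma.
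\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Tree properties classify first-order theories by the patterns of consistency and inconsistency that the instances of one formula can exhibit. Much recent work concerns classes that contain both the NTP$_2$ theories and the NSOP$_1$ theories. Three such classes are obtained by forbidding the antichain tree property (ATP) of Ahn and Kim \cite{AK21}, the comb tree property (CTP) of Mutchnik \cite{Mut22}, and the bizarre tree property (BTP) of Kruckman and Ramsey \cite{KR23}. By these papers and Hanson's \cite{Han23}, they are related to each other and to New Kim's Lemma as follows.

\begin{center}
\begin{tikzcd}[column sep=small,row sep=small]
{\rm NTP}_2 \arrow{r} & {\rm NBTP} \arrow{r} & \text{New Kim's Lemma} \arrow{r} & {\rm NCTP} \arrow{r} & {\rm NATP}\\
{\rm simple} \arrow{r}\arrow{u} & {\rm NSOP}_1 \arrow{u} & & &
\end{tikzcd}
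\end{center}

\noindent To our knowledge, no NATP theory with BTP was previously known; see the introduction of \cite{Chi26}.

Many examples of NATP theories come from preservation theorems. Ahn, Kim, Lee and Lee \cite[Theorem 5.15]{AKLL25} proved that the model companion of the union of two NATP theories $T_1,T_2$ in disjoint languages is NATP under several restrictions. Besides amalgamation conditions, they need algebraic closure in $T_2$ to be trivial, and $T_1$ to be either strongly minimal or a modular pregeometry. They mention that their original aim was to allow overlapping languages, as in the interpolative fusions of Kruckman, Tran and Walsberg \cite{KTW21}. They treat one such fusion, the theory ACFO, by a separate argument. Chini \cite{Chi26} has since treated generic endomorphisms of a definable vector space. The theorems of \cite{AKLL25} on dense/co-dense expansions and on pairs of fields have been extended by Kim \cite{Kim26} to a large family of dividing lines.

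The purpose of this paper is to settle the case of fusions.

\begin{Main}
Let $(T_i)_{i\in I}$ be theories whose languages pairwise intersect in $\CL_\cap$ and whose models have stable $\CL_\cap$-reducts. If every $T_i$ is NATP, then the interpolative fusion of the $T_i$ is NATP whenever it exists, and so is any model companion of $\bigcup_i T_i$. The same holds with NSOP$_1$ in place of NATP.
\end{Main}

For NSOP$_1$, this was proved in \cite[Theorem 1.1]{KTW22} under the additional hypothesis that Kim-independence in each $T_i$ satisfies a generic independence theorem relative to the base. That hypothesis was expected to be unnecessary \cite[Remark 5.3]{CDHJR}. Our argument bypasses it. We do not prove the generic independence theorem, and we do not describe Kim-independence in the fusion.

In Section \ref{sec:prelim}, we fix notation that treats ATP and SOP$_2$ simultaneously, and we recall what we need from stability theory.

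In Section \ref{sec:indep}, we work in an NATP theory with a stable reduct. We show that if a formula can be satisfied along antichains with witnesses that are independent in the reduct, then it can be so satisfied along a copy of the whole tree. We also prove the dual statement for NSOP$_2$. The inductions are modelled on the collapse lemmas of \cite{CR16} and \cite{AKL23}. A result of the same kind for linear independence is one of the two steps in \cite{Chi26}.

In Section \ref{sec:fusion}, we prove the Main Theorem. The main difficulty is that the interpolant explaining why two instances of a formula are inconsistent has parameters depending on both instances. We control these parameters by minimizing a local rank over all enlargements of the tree, much as in Shelah's proof of definability of types. The proof does not need the fusion to exist (Theorem \ref{thm:local}), and in this generality we show that stability is optimal (Proposition \ref{prop:unstable}).

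Section \ref{sec:examples} contains the examples. Theorems 3.10, 3.13, 5.15 and 7.11 of \cite{AKLL25} and the preservation theorem of \cite{Chi26} are all special cases of our result. We end with a fusion of two NIP theories that has CTP. So the Main Theorem is false for NCTP and NBTP, and the implication from NCTP to NATP is strict. This gives a negative answer to \cite[Question 6.6]{KR23} and to the NATP part of \cite[Question 6.1]{KR23}.

\section{Preliminaries}\label{sec:prelim}

Languages may be many-sorted, and sorts are nonempty. An incomplete theory is called stable, NATP, and so on, if all its completions are. Monster models are chosen so that all their reducts are sufficiently saturated and strongly homogeneous.

\begin{notation}
For nodes $\eta,\nu$ of a tree of sequences, we write $\eta\unlhd\nu$ if $\eta$ is an initial segment of $\nu$, $\eta\lhd\nu$ if it is a proper one, and $\eta\perp\nu$ if they are incomparable. We write $\eta\wedge\nu$ for the meet, $\eta\coc\nu$ for the concatenation, $l(\eta)$ for the length, and $\lex$ for the lexicographic order. The \emph{cone} of $\eta$ is $C(\eta)=\{\nu:\eta\unlhd\nu\}$.

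For tuples of nodes, $F\sim_0F'$ means that $F$ and $F'$ have the same quantifier-free type in the language $\{\unlhd,\lex,\wedge\}$. We write $a_F$ for $(a_\eta)_{\eta\in F}$. A tree $(a_\eta)$ is \emph{strongly indiscernible over $D$} if $F\sim_0F'$ implies $a_F\equiv_Da_{F'}$.
\end{notation}

\begin{fact}[Modeling property; \cite{TT12,KKS14}]\label{fact:modeling}
For every tree of tuples $(a_\eta)_{\eta\in\treo}$ and every small set $D$, there is a tree $(b_\eta)_{\eta\in\treo}$, strongly indiscernible over $D$, such that each formula over $D$ true of some $b_F$ is true of $a_{F'}$ for some $F'\sim_0F$. By compactness, the new tree may also be indexed by $\omega^{<\omega+\omega}$.
\end{fact}

\textbf{Throughout the paper, $\PP$ denotes one of the properties ATP and SOP$_2$.}

\begin{definition}\label{def:P}\leavevmode
\begin{enumerate}
\item If $\PP$ is ATP, a \emph{free set} is a nonempty finite antichain, and an \emph{edge} is a pair $(\eta,\nu)$ with $\eta\lhd\nu$.
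\item If $\PP$ is SOP$_2$, a \emph{free set} is a nonempty finite chain, and an \emph{edge} is a pair $(\eta,\nu)$ with $\eta\perp\nu$ and $\eta\lex\nu$.
\end{enumerate}
A formula $\varphi(x,y)$ \emph{has $\PP$} if there is $(a_\eta)_{\eta\in\tree}$ such that $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent for every free set $X$, and $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$ is inconsistent for every edge $(\eta,\nu)$. A theory or a structure \emph{omits $\PP$} if no formula has $\PP$ in it.
\end{definition}

In both cases any two edges are $\sim_0$-equivalent. Omitting $\PP$ passes to interpretable theories.

\begin{fact}\label{fact:implications}
NTP$_2$ theories (in particular NIP theories) and NSOP$_1$ theories are NATP \cite{AK21}. A theory is NSOP$_1$ if and only if it omits SOP$_2$ \cite{Mut22}.
\end{fact}

\begin{definition}
A set $F\subseteq\tree$ is \emph{sparse} if $\eta\wedge\nu\notin F$ for all incomparable $\eta,\nu\in F$.
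\end{definition}

\begin{remark}\label{rem:h}
Define $h:\treo\to\tree$ by $h(\emptyset)=\emptyset$ and $h(\eta\coc j)=h(\eta)\coc0\coc1^j\coc0$. Then $h$ preserves $\lhd$, $\perp$ and $\lex$, so it maps free sets to free sets and edges to edges. Its image is sparse. Indeed, a meet of two incomparable nodes of the image has the form $h(\xi)\coc0\coc1^j$, whereas every node of the image strictly above $h(\xi)$ extends some $h(\xi)\coc0\coc1^m\coc0$.
\end{remark}

\begin{fact}[See \cite{She90,Pil96}]\label{fact:stable}
The following hold in a stable theory.
\begin{enumerate}
\item For an infinite indiscernible sequence $S$, the formulas true of all but finitely many of its terms form a complete global type $\Av(S)$, which is invariant over $S$. Every infinite subsequence of $S$ has the same average.
\item If $\pp$ is a global $B$-invariant type, then an infinite Morley sequence of $\pp$ over $B$ is an indiscernible set over $B$, and its average is $\pp$.
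\item Let $\Delta$ be a finite set of formulas $\delta(w;t)$. Put $R_\Delta(\chi(w))\geq0$ if $\chi$ is consistent. Put $R_\Delta(\chi)\geq n+1$ if, for some $\delta\in\Delta$ and some $c$, both $\chi\wedge\delta(w;c)$ and $\chi\wedge\neg\delta(w;c)$ have rank at least $n$. Then $R_\Delta(\chi(w,a))$ is finite and depends only on $\chi$ and the type of $a$.
\end{enumerate}
\end{fact}

\section{Independent witnesses along a tree}\label{sec:indep}

\textbf{In this section, $\M$ is a monster model in a language $\CL$, and $\CL_\cap\subseteq\CL$ is a sublanguage such that $\M|_{\CL_\cap}$ is stable.}

\subsection{Morley schemes}

\begin{definition}
Let $B$ be a small tuple, $\pp(u)$ a global $B$-invariant $\CL_\cap$-type, and $(d_k)_{k<\omega}$ a Morley sequence of $\pp$ over $B$ in $\M|_{\CL_\cap}$. Let $q_n(\xx;u_0,\dots,u_{n-1})$ be the $\CL_\cap$-type of $(B;d_0,\dots,d_{n-1})$ over $\emptyset$. We call $q=(q_n)_{n<\omega}$ a \emph{Morley scheme}.
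\end{definition}

By Fact \ref{fact:stable}(2), $q_n$ is symmetric in $u_0,\dots,u_{n-1}$, and its restriction to $\xx$ and any $m$ of these tuples is $q_m$.

\begin{lemma}\label{lem:transversal}
Let $q$ be a Morley scheme, and let $\bar u,\bar v,\bar w$ consist of $k$, $l$ and $m\geq1$ copies of $u$ respectively. For every $\sigma(\xx;\bar u,\bar v,\bar w)\in q_{k+l+m}$ there are $N\geq1$, $\sigma'\in q_{k+l}$ and $\sigma''\in q_{k+Nm}$ such that
\[
\M\models\ \sigma'(\xx;\bar u,\bar v)\wedge\sigma''(\xx;\bar u,\bar w_0,\dots,\bar w_{N-1})\ \to\ \bigvee_{j<N}\sigma(\xx;\bar u,\bar v,\bar w_j).
\]
\end{lemma}

\begin{proof}
Suppose that $(B';\bar a,\bar c)\models q_{k+l}$ and that $(B';\bar a,\bar d_0,\dots,\bar d_{N-1})\models q_{k+Nm}$ for all $N$. By compactness, it is enough to find $j$ such that $\sigma(B';\bar a,\bar c,\bar d_j)$ holds. Applying an automorphism of $\M|_{\CL_\cap}$, we may assume that $B'=B$. Then $\sigma(B;\bar a,\bar c,\bar w)$ belongs to $\pp^{\otimes m}$, and $(\bar d_j)_{j<\omega}$ is a Morley sequence of $\pp^{\otimes m}$ over $B$. By Fact \ref{fact:stable}(2), all but finitely many $j$ work.
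\end{proof}

\begin{notation}\label{not:Gamma}
Let $(A_\eta)_{\eta\in\treo}$ be a strongly indiscernible tree of finite tuples and $\pi(x,z,Y)$ an $\CL$-formula. Let $q$ be a Morley scheme with $u=(z,Y)$, where $x$ is an initial segment of $\xx$. For a finite set of nodes $F$, put
\[
\Gamma^{\pi,q}_F\big(\xx,(z_\eta)_{\eta\in F}\big)=\{\pi(x,z_\eta,A_\eta):\eta\in F\}\ \cup\ q_{|F|}\big(\xx;(z_\eta A_\eta)_{\eta\in F}\big).
\]
We write $\Gamma_F$ when $\pi$ and $q$ are clear. If $F'\subseteq F$, then $\Gamma_F$ implies $\Gamma_{F'}$.
\end{notation}

\begin{lemma}\label{lem:scheme}
Let $(A_\eta)$ and $\pi$ be as above. Suppose that $\exists x\bigwedge_{\eta\in X}\exists z\,\pi(x,z,A_\eta)$ holds for every free set $X$. Then there is a Morley scheme $q$ such that $\Gamma^{\pi,q}_X$ is consistent for every free set $X$.
\end{lemma}

\begin{proof}
For ATP put $s(\eta)=\langle\eta(0)+1,\dots,\eta(l(\eta)-1)+1,0\rangle$, and for SOP$_2$ put $s(\eta)=0^{l(\eta)}$. In both cases, every nonempty finite subset of the image of $s$ is free, and $s(X)\sim_0X$ for every free set $X$. By saturation, choose $b$ and $(c_\eta)_{\eta\in\treo}$ with $\models\pi(b,c_\eta,A_{s(\eta)})$ for all $\eta$.

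Apply Fact \ref{fact:modeling} over $b$ to the tree $(c_\eta A_{s(\eta)})_\eta$. We obtain tuples $d_\eta=c'_\eta A'_\eta$, for $\eta\in\omega^{<\omega+\omega}$, that are strongly indiscernible over $b$ and satisfy $\pi(b,c'_\eta,A'_\eta)$. Moreover,
\begin{equation}\label{eq:copy}
A'_{0^\omega\coc X}\equiv A_X\quad\text{for every free set }X\subseteq\treo.
\end{equation}
For $j<\omega$, let $\tau_j=0^j\coc1$ in the case of ATP, and $\tau_j=0^j$ in the case of SOP$_2$. Put $S=(d_{\tau_j})_{j<\omega}$ and $B=(b,S)$. Let $\pp=\Av(S)$, computed in $\M|_{\CL_\cap}$, and let $q$ be the resulting Morley scheme.

Let $X\subseteq\treo$ be free, and let $\nu_0\lex\dots\lex\nu_{n-1}$ enumerate $0^\omega\coc X$. Fix $k<n$ and put $S_k=(d_{\nu_k\coc\tau_j})_{j<\omega}$. By strong indiscernibility, $S$ followed by $S_k$ is an indiscernible sequence, so $\Av(S_k)=\pp$. Again by strong indiscernibility, every term of $S_k$ has the same type as $d_{\nu_k}$ over $Bd_{\nu_0}\dots d_{\nu_{k-1}}$. Hence $d_{\nu_k}$ realizes the restriction of $\pp$ to this set.

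Thus $(B;d_{\nu_0},\dots,d_{\nu_{n-1}})\models q_n$. By \eqref{eq:copy}, an automorphism of $\M$ now carries $B$ and the $c'_{\nu_k}$ to a realization of $\Gamma_X$.
\end{proof}

\subsection{From free sets to sparse sets}

\textbf{In this subsection, we fix $(A_\eta)$, $\pi$ and $q$ as in Notation \ref{not:Gamma}. We assume that $\pi$ is an $\CL'$-formula, where $\CL_\cap\subseteq\CL'\subseteq\CL$ and $\M|_{\CL'}$ omits $\PP$.}

\begin{lemma}\label{lem:glue}
Let a finite set of nodes $F$ be partitioned into tuples $U,V,W$, with $W$ nonempty. Suppose that for every $N\geq1$ there are tuples of nodes $V_\eta$ and $W_\eta^j$, for $\eta\in\tree$ and $j<N$, of lengths $|V|$ and $|W|$ respectively, with the following properties.
\begin{enumerate}
\item[(a)] For every free set $X\subseteq\tree$, the nodes listed in $U$, $V_\eta$, $W^j_\eta$ $(\eta\in X,\ j<N)$ are distinct, and $\Gamma_{F_X}$ is consistent, where $F_X$ is the set of these nodes.
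\item[(b)] $UV_\eta W^j_\nu\sim_0UVW$ for every edge $(\eta,\nu)$ and every $j<N$.
\end{enumerate}
Then $\Gamma_F$ is consistent.
\end{lemma}

\begin{proof}
Fix $\sigma\in q_{|F|}$. By compactness, it suffices to realize the formulas $\pi(x,z_\zeta,A_\zeta)$, $\zeta\in F$, together with $\sigma(\xx;(z_\zeta A_\zeta)_{\zeta\in F})$. Take $N,\sigma',\sigma''$ from Lemma \ref{lem:transversal}, with $k=|U|$, $l=|V|$ and $m=|W|$, and take the tuples $V_\eta,W^j_\eta$ given for this $N$. Let $x_0$ be a finite part of $\xx$ containing $x$ and all variables of $\xx$ that occur in $\sigma,\sigma',\sigma''$.

Put $E_\eta=(A_U,A_{V_\eta},A_{W^0_\eta},\dots,A_{W^{N-1}_\eta})$. Let $\xi(x_0,z_U;E_\eta)$ say that there exist $z_\zeta$, for $\zeta$ in $V_\eta W^0_\eta\dots W^{N-1}_\eta$, such that
\begin{itemize}
\item $\pi(x,z_\zeta,A_\zeta)$ holds for all $\zeta$ in $UV_\eta W^0_\eta\dots W^{N-1}_\eta$;
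\item $\sigma'$ holds of $x_0$ and the tuples $z_\zeta A_\zeta$ indexed by $UV_\eta$;
\item $\sigma''$ holds of $x_0$ and the tuples $z_\zeta A_\zeta$ indexed by $UW^0_\eta\dots W^{N-1}_\eta$.
\end{itemize}
Here $\xi$ is a single $\CL'$-formula, independent of $\eta$. By (a), the set $\{\xi(x_0,z_U;E_\eta):\eta\in X\}$ is consistent for every free set $X$. As $\xi$ does not have $\PP$, there is an edge $(\eta,\nu)$ such that $\xi(x_0,z_U;E_\eta)\wedge\xi(x_0,z_U;E_\nu)$ has a realization.

Take the witnesses for $V_\eta$ from the first conjunct, and those for the $W^j_\nu$ from the second. By the choice of $\sigma'$ and $\sigma''$, there is $j<N$ such that $\sigma$ holds of the tuples indexed by $UV_\eta W^j_\nu$. So the required formulas are consistent with $UV_\eta W^j_\nu$ in place of $UVW$. By (b) and strong indiscernibility, they are consistent for $UVW$.
\end{proof}

\begin{proposition}\label{prop:collapse}
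If $\Gamma_X$ is consistent for every free set $X$, then $\Gamma_F$ is consistent for every nonempty finite sparse set $F\subseteq\tree$.
\end{proposition}

\begin{proof}
In each case we argue by induction and apply Lemma \ref{lem:glue}.

\begin{case1}
$\PP$ is ATP.
\end{case1}

Let $k$ be the largest size of a chain in $F$, and let $m$ be the number of minimal elements of $F$ that lie in a chain of size $k$. We use induction on $(k,m)$, ordered lexicographically. If $k=1$, then $F$ is free.

Otherwise, let $r$ be a minimal element of $F$ lying in a chain of size $k$. Put $U=F\setminus C(r)$, $V=(r)$, and $W=(F\cap C(r))\setminus\{r\}$, and write $W=r\coc W_*$. Every node of $U$ is incomparable with $r$. For $\eta\in\tree$, define
\begin{gather*}
g(\eta)=r\coc\langle0,\eta(0),0,\eta(1),\dots,0,\eta(l(\eta)-1)\rangle,\\
V_\eta=(g(\eta)\coc0),\qquad W^j_\eta=g(\eta)\coc1\coc0^j\coc1\coc W_*.
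\end{gather*}

Let $X$ be a finite antichain. The nodes $g(\eta)\coc0$ and $g(\eta)\coc1\coc0^j\coc1$, for $\eta\in X$ and $j<N$, form an antichain in $C(r)$. Call them the roots. The set $F_X\setminus U$ has either a single node or a translate of $W$ in the cone of each root.

A meet of two incomparable nodes of $F_X$ is of one of three kinds. It is a meet of two incomparable nodes of $U\cup\{r\}$, or a node of $C(r)$ strictly below a root, or a translate of a meet of two incomparable nodes of $W$. Since $F$ is sparse, none of these lies in $F_X$. So $F_X$ is sparse.

Every chain in $F_X\setminus U$ has size less than $k$. Hence $F_X$ has no chain of size greater than $k$, and exactly $m-1$ of its minimal elements lie in a chain of size $k$. The induction hypothesis gives (a).

If $\eta\lhd\nu$, then $g(\eta)\coc0\unlhd g(\nu)$. So the node of $V_\eta$ lies strictly below all nodes of $W^j_\nu$ and all their meets. In the same way $r$ lies strictly below all nodes of $W$ and all their meets, because $F$ is sparse. All nodes of $C(r)$ are positioned alike with respect to $U$. This gives (b).

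\begin{case2}
$\PP$ is SOP$_2$.
\end{case2}

We use induction on the number of maximal elements of $F$. If there is only one, then $F$ is free.

Otherwise, let $r$ be $\unlhd$-maximal among the meets of incomparable pairs from $F$. Then $r\notin F$, and the sets $V=F\cap C(r\coc0)$ and $W=F\cap C(r\coc1)$ are nonempty chains, which we list in increasing order. Put $U=F\setminus C(r)$. Given $N$, let $K=|V|+N|W|$, and define
\[
g(\emptyset)=r,\qquad g(\eta\coc\varepsilon)=g(\eta)\coc0^K\coc\varepsilon\quad(\varepsilon=0,1).
\]
Divide the chain $\{g(\eta)\coc0^t:1\leq t\leq K\}$ into increasing tuples $V_\eta,W^0_\eta,\dots,W^{N-1}_\eta$ of the required lengths.

Let $X$ be a nonempty finite chain. Then $F_X$ is the union of $U$ and a nonempty chain in $C(r)$, so it has one maximal element fewer than $F$. Every meet of two incomparable nodes of $F_X$ lies outside $C(r)$ and is also a meet of two incomparable nodes of $F$. So $F_X$ is sparse, and the induction hypothesis gives (a).

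If $(\eta,\nu)$ is an edge, then $V_\eta$ and $W^j_\nu$ are chains in incomparable cones inside $C(r)$, and the first precedes the second in $\lex$. This gives (b).
\end{proof}

\section{Fusions over a stable base}\label{sec:fusion}

\textbf{In this section, $(\CL_i)_{i\in I}$ is a nonempty family of languages with the same sorts, each containing $\CL_\cap$, such that $\CL_i\cap\CL_j=\CL_\cap$ for $i\neq j$. Each $T_i$ is an $\CL_i$-theory. We put $\CL_\cup=\bigcup_i\CL_i$ and $T_\cup=\bigcup_iT_i$.}

\subsection{Preliminaries on fusions}

The \emph{interpolative fusion} $T^*_\cup$ is defined in \cite{KTW21} when the $T_i$ have the same $\CL_\cap$-consequences. We need only the following description of it.

\begin{fact}[{\cite[Remark 2.5 and Theorem 2.12]{KTW21}}]\label{fact:fusion}
Morleyize each $T_i$, using different new symbols for different $i$. Then $T^*_\cup$ exists if and only if the union of the Morleyized theories has a model companion. In that case the model companion is a definitional expansion of $T^*_\cup$.
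\end{fact}

\begin{definition}
An $\CL_\cup$-formula is \emph{split} if it is built from formulas of the languages $\CL_i$ by means of $\wedge$, $\vee$ and $\exists$.
\end{definition}

By unnesting terms, every existential $\CL_\cup$-formula is equivalent to a split one.

The next definition is the usual way of stating a tree property for existentially closed models (cf.\ \cite{DK22}).

\begin{definition}\label{def:PinPhi}
Let $\Phi$ be a class of formulas. A theory $T$ \emph{has $\PP$ in $\Phi$} if there are $\varphi(x,y),\psi(y,y')\in\Phi$, a model $M\models T$, and a tree $(a_\eta)_{\eta\in\treo}$ in $M$ such that
\begin{enumerate}
\item $T\vdash\neg\exists xyy'\,\big(\psi(y,y')\wedge\varphi(x,y)\wedge\varphi(x,y')\big)$;
\item $M\models\psi(a_\eta,a_\nu)$ for every edge $(\eta,\nu)$;
\item $M\models\exists x\bigwedge_{\eta\in X}\varphi(x,a_\eta)$ for every free set $X$.
\end{enumerate}
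\end{definition}

\begin{lemma}\label{lem:interpolation}
Let $\alpha_i(v)$ be an $\CL_i$-formula for each $i\in I$, and suppose that $T_\cup\cup\{\alpha_i(v):i\in I\}$ is inconsistent. Then there are a finite $J\subseteq I$ and $\CL_\cap$-formulas $\theta_i(v)$, $i\in J$, such that $T_i\vdash\alpha_i\to\theta_i$ and $\bigwedge_{i\in J}\theta_i$ is inconsistent.
\end{lemma}

\begin{proof}
Let $\Theta_i(v)$ be the set of $\CL_\cap$-consequences of $T_i\cup\{\alpha_i(v)\}$. If $\bigcup_i\Theta_i$ were consistent, it would extend to a complete $\CL_\cap$-type, and this type would be consistent with each $T_i\cup\{\alpha_i\}$. By Robinson's joint consistency theorem, $T_\cup\cup\{\alpha_i:i\in I\}$ would then be consistent. So $\bigcup_i\Theta_i$ is inconsistent, and we conclude by compactness.
\end{proof}

\subsection{Preservation of NATP and NSOP$_1$}

\begin{theorem}\label{thm:local}
Suppose that, for every $M\models T_\cup$, the reduct $M|_{\CL_\cap}$ is stable and each $M|_{\CL_i}$ omits $\PP$. Then $T_\cup$ does not have $\PP$ in split formulas.
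\end{theorem}

\begin{proof}
Suppose that $\varphi$, $\psi$, $M$ and $(a_\eta)$ are as in Definition \ref{def:PinPhi}, with $\varphi$ and $\psi$ split. We may add to $\CL_\cap$ a new sort with exactly two elements, both named. Disjunctions can then be coded by existential quantifiers over this sort. So we may assume that
\[
\varphi(x,y)=\exists z\bigwedge_{i\in J}\varphi_i(x,z,y),\qquad\psi(y,y')=\exists w\bigwedge_{i\in J}\psi_i(y,y',w),
\]
where $J\subseteq I$ is finite and nonempty, and $\varphi_i,\psi_i$ are $\CL_i$-formulas. Apply Lemma \ref{lem:interpolation}, enlarging $J$ and padding with tautologies if necessary. We obtain $\CL_\cap$-formulas $\theta_i(w;x,z,y,z',y')$, $i\in J$, whose conjunction is inconsistent and which satisfy
\begin{equation}\label{eq:interp}
T_i\vdash\ \psi_i(y,y',w)\wedge\varphi_i(x,z,y)\wedge\varphi_i(x,z',y')\ \to\ \theta_i(w;x,z,y,z',y').
\end{equation}
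Let $\M$ be a monster model of $\Th(M)$. Let $R$ be the rank $R_\Delta$ in $\M|_{\CL_\cap}$, in the variables $w$, where $\Delta=\{\theta_i:i\in J\}$.

Call a pair $((A_\eta)_{\eta\in\treo},\chi)$ \emph{admissible} if it satisfies the following conditions.
\begin{itemize}
\item $(A_\eta)$ is a strongly indiscernible tree of finite tuples in $\M$, and $A_\eta$ begins with a $y$-tuple, which we again call $a_\eta$.
\item $\models\exists x\bigwedge_{\eta\in X}\varphi(x,a_\eta)$ for every free set $X$.
\item $\chi(w,Y,Y')$ is an $\CL_\cap$-formula without parameters, and for every edge $(\eta,\nu)$,
\[
\models\exists w\Big(\chi(w,A_\eta,A_\nu)\wedge\bigwedge_{j\in J}\psi_j(a_\eta,a_\nu,w)\Big).
\]
\end{itemize}
The \emph{rank} of the pair is $R(\chi(w,A_\eta,A_\nu))$ for an edge $(\eta,\nu)$. It is a natural number and does not depend on the edge. By Fact \ref{fact:modeling}, there is an admissible pair in which $\chi$ is a tautology. Fix an admissible pair $((A_\eta),\chi)$ of least rank, say $n$.

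\begin{Claim}
For each $i\in J$ there is a strongly indiscernible tree $C^i_\eta=(A^i_\eta,b^i,c^i_\eta)$, $\eta\in\treo$, where $A^i_\eta$ begins with $a^i_\eta$, such that
\begin{enumerate}
\item[(i)] $\models\varphi_i(b^i,c^i_\eta,a^i_\eta)$ for every $\eta$;
\item[(ii)] $\models\exists x\bigwedge_{\eta\in X}\varphi(x,a^i_\eta)$ for every free set $X$;
\item[(iii)] $A^i_\eta A^i_\nu\equiv A_\eta A_\nu$ for every edge $(\eta,\nu)$;
\item[(iv)] for every edge $(\eta,\nu)$, the $\CL_\cap$-type of $C^i_\eta C^i_\nu$ does not depend on $i$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
Regard each $\varphi_j$ as a formula in $(x,z,Y)$, and let $\pi=\bigwedge_{j\in J}\varphi_j$. Lemma \ref{lem:scheme} gives a Morley scheme $q$ such that $\Gamma^{\pi,q}_X$ is consistent for every free set $X$. We use this one scheme for all $i$.

Fix $i\in J$. Then $\Gamma^{\varphi_i,q}_X$ is consistent for every free set $X$. By Proposition \ref{prop:collapse} with $\CL'=\CL_i$, the type $\Gamma^{\varphi_i,q}_F$ is consistent for every finite subset $F$ of the image of the map $h$ from Remark \ref{rem:h}. By compactness, there are a tuple $B$, with $x$-part $b$, and tuples $c_\eta$, $\eta\in\treo$, such that
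\[
\models\varphi_i(b,c_\eta,a_{h(\eta)})\qquad\text{and}\qquad(B;c_\eta A_{h(\eta)},c_\nu A_{h(\nu)})\models q_2
\]
for all $\eta\neq\nu$.

Let $(C^i_\eta)$ be obtained by applying Fact \ref{fact:modeling} to the tree $(A_{h(\eta)},b,c_\eta)_\eta$. Then (i) is clear. Since $h$ preserves free sets and edges, (ii) and (iii) hold. The type in (iv) is determined by $q_2$.
\end{proof}

Fix an edge $(\eta,\nu)$. For $i\in J$, put
\[
\chi^i(w)=\chi(w,A^i_\eta,A^i_\nu),\qquad t^i=(b^i,c^i_\eta,a^i_\eta,c^i_\nu,a^i_\nu).
\]
By (iii), $R(\chi^i)=n$, and there is $e^i$ realizing $\chi^i(w)\wedge\bigwedge_{j\in J}\psi_j(a^i_\eta,a^i_\nu,w)$.

Let $\delta$ be one of the formulas $\theta_j$ or $\neg\theta_j$, and suppose that $\models\delta(e^i;t^i)$. The formula $\chi^i(w)\wedge\delta(w;t^i)$ is an $\CL_\cap$-formula with parameters $C^i_\eta C^i_\nu$. By (ii) and strong indiscernibility, it forms an admissible pair with the tree $(C^i_\zeta)_{\zeta\in\treo}$. By the minimality of $n$, we conclude that
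\begin{equation}\label{eq:min}
\models\delta(e^i;t^i)\quad\Longrightarrow\quad R\big(\chi^i(w)\wedge\delta(w;t^i)\big)\geq n.
\end{equation}

For each $j\in J$, we have $\models\theta_j(e^j;t^j)$ by (i) and \eqref{eq:interp}. So $R(\chi^j(w)\wedge\theta_j(w;t^j))\geq n$ by \eqref{eq:min}. By (iv) and Fact \ref{fact:stable}(3), it follows that
\[
R\big(\chi^i(w)\wedge\theta_j(w;t^i)\big)\geq n\qquad\text{for all }i,j\in J.
\]
Now fix any $i\in J$. Since $\bigwedge_j\theta_j$ is inconsistent, there is $j$ with $\models\neg\theta_j(e^i;t^i)$. By \eqref{eq:min}, we also have $R(\chi^i(w)\wedge\neg\theta_j(w;t^i))\geq n$. Hence $R(\chi^i)\geq n+1$, a contradiction.
\end{proof}

In applications it is convenient to allow auxiliary sorts and a change of basic relations.

\begin{definition}
Let $T$ be a theory whose sorts are among those of $\CL_\cup$, and treat its function and constant symbols through their graphs. We say that $T$ is \emph{presented by} $(T_i)_{i\in I}$ if each basic relation of $T$ can be assigned a split formula so that
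\begin{enumerate}
\item the negation of each of these formulas is equivalent to a split formula modulo $T_\cup$;
\item the structures defined by these formulas in the models of $T_\cup$ are exactly the models of $T$.
\end{enumerate}
In particular, $T_\cup$ is presented by $(T_i)_{i\in I}$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that, for every $M\models T_\cup$, the reduct $M|_{\CL_\cap}$ is stable and each $M|_{\CL_i}$ is NATP. Then the following theories are NATP whenever they exist:
\begin{enumerate}
\item the model companion of any theory presented by $(T_i)_{i\in I}$;
\item the interpolative fusion $T^*_\cup$.
\end{enumerate}
The same holds with NSOP$_1$ in place of NATP.
\end{theorem}

\begin{proof}
Part (2) follows from (1) by Fact \ref{fact:fusion}. For (1), let $T$ be presented by $(T_i)$, with model companion $T^*$. By Fact \ref{fact:implications}, it is enough to show that $T^*$ omits $\PP$ if all the reducts $M|_{\CL_i}$ do.

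Suppose that $\varphi(x,y)$ has $\PP$ in a model of $T^*$. By Remark \ref{rem:h}, we may index the witnessing tree by $\treo$. Let $\psi(y,y')$ be $\neg\exists x(\varphi(x,y)\wedge\varphi(x,y'))$. By model completeness, we may replace $\varphi$ and $\psi$ by existential formulas.

The sentence in Definition \ref{def:PinPhi}(1) is now a universal consequence of $T^*$, so it is a consequence of $T$. Conditions (2) and (3) persist when we embed our model in a model of $T$. Thus $T$ has $\PP$ in existential formulas. Translating through the presentation, $T_\cup$ has $\PP$ in split formulas. This contradicts Theorem \ref{thm:local}.
\end{proof}

\subsection{Unstable bases}

Let $T$ be an unstable theory that omits $\PP$. The next proposition shows that Theorem \ref{thm:local} fails for some base interpretable in $T$. So stability is the weakest hypothesis on the base that is closed under interpretations.

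\begin{proposition}\label{prop:unstable}
Let $T$ be a complete unstable theory. There are complete theories $T_1,T_2$, both interpretable in $T$ and with the same $\CL_\cap$-consequences, such that $T_1\cup T_2$ has both ATP and SOP$_2$ in existential formulas.
\end{proposition}

\begin{proof}
Choose a strongly $\aleph_0$-homogeneous $N\models T$, an indiscernible sequence $(a_k)_{k\in\mathbb Q}$ of $n$-tuples in $N$, and a formula $\theta$ such that $\models\theta(a_k,a_l)$ if and only if $k<l$.

We define a structure $M$ with sorts $G=\Aut(N)$, $Z=G\times N^n$, and two copies $O_1,O_2$ of $N^n$. The language $\CL_\cap$ consists of the projection $p:Z\to G$ and the relation $S$ on $Z$ given by
\[
S\big((g,a),(g',a')\big)\iff g=g'\text{ and }N\models\theta(a,a').
\]
The language $\CL_i$ adds a copy $\theta_i$ of $\theta$ on $O_i$ and a map $\rho_i:Z\to O_i$, where $\rho_1(g,a)=a$ and $\rho_2(g,a)=g(a)$. Let $T_i=\Th(M|_{\CL_i})$.

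In $M|_{\CL_i}$, the map $(p,\rho_i)$ identifies $Z$ with $G\times O_i$, and under this identification $S$ is $\theta_i$ on each fibre. Apart from this, $G$ and $O_{3-i}$ are infinite sets with no structure. So $T_i$ is interpretable in $T$. Put
\begin{align*}
\varphi(x;y_1y_2)&:\quad\exists z\,\big(p(z)=x\wedge\rho_1(z)=y_1\wedge\rho_2(z)=y_2\big),\\
\psi(y_1y_2;y'_1y'_2)&:\quad\theta_1(y_1,y'_1)\wedge\neg\theta_2(y_2,y'_2).
\end{align*}
Definition \ref{def:PinPhi}(1) holds, because for $z,z'$ in the same fibre, $T_i$ proves that $S(z,z')$ is equivalent to $\theta_i(\rho_i(z),\rho_i(z'))$.

Let $<^*$ be the Kleene--Brouwer order on $\treo$. It is the linear order that agrees with $\lex$ on incomparable pairs and disagrees with it on comparable pairs. Let $f_1$ embed $(\treo,\lex)$ in $\mathbb Q$. Let $f_2$ embed $(\treo,<^*)$ in $\mathbb Q$ in the case of ATP, and the reverse of this order in the case of SOP$_2$.

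Consider the tree $(a_{f_1(\eta)},a_{f_2(\eta)})_\eta$ in $O_1\times O_2$. The two orders disagree on edges, so $\psi$ holds on edges. They agree on any free set $X$, so some $g\in G$ sends $a_{f_1(\eta)}$ to $a_{f_2(\eta)}$ for all $\eta\in X$. This $g$ realizes the instances of $\varphi$ indexed by $X$.
\end{proof}

\begin{remark}
We do not claim that the fusion exists in Proposition \ref{prop:unstable}. However, Theorem \ref{thm:main} itself fails over a simple base. In \cite{KTW22} there are two simple theories whose fusion over the random $3$-hypergraph exists and interprets the generic triangle-free graph. That graph has ATP. Take distinct vertices $a_\eta,a'_\eta$ whose only adjacencies join $a_\eta$ to $a'_\nu$ for $\eta\lhd\nu$, and use the formula saying that $x$ is adjacent to both $y$ and $y'$.
\end{remark}

\section{Examples}\label{sec:examples}

\textbf{Each preservation statement for NATP in Subsections \ref{ssec:generic}--\ref{ssec:groups} also holds, with the same proof, for NSOP$_1$.}

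\subsection{Generic expansions and Skolemization}\label{ssec:generic}

In this subsection, the given theories are one-sorted and have only infinite models. The three model companions below exist by Winkler's theorems \cite{Win75}.

\begin{corollary}\label{cor:winkler}
Let $T$ be a model complete NATP theory eliminating $\exists^\infty$. The model companion of each of the following theories is NATP.
\begin{enumerate}
\item $T\cup T'$, where $T'$ is a model complete NATP theory eliminating $\exists^\infty$, in a language disjoint from that of $T$.
\item $T$, regarded as a theory in any larger language.
\item $T$ together with the Skolem axioms for new functions $f_\varphi(y)$, one for each formula $\varphi(x,y)$ of $T$ with $|x|=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{thm:main} with $\CL_\cap=\emptyset$.

(2) Let $T'$ be the model companion of the empty theory in the new symbols. It is NSOP$_1$ by \cite{KR18}. Given a model of $T$ in the larger language, extend its two reducts to models of $T$ and $T'$ by adding the same number of new points, and identify the new points. This shows that $T$ and $T\cup T'$ have the same universal consequences, and hence the same model companion. Apply Theorem \ref{thm:main} to $T$ and $T'$.

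(3) For each $\varphi$, add a sort $D_\varphi$ for the set defined by $\varphi(x,y)\vee\neg\exists x'\varphi(x',y)$ and a sort $E_\varphi$ for the set of all tuples $y$. Let $\CL_\cap$ consist of the projections $D_\varphi\to E_\varphi$. Let $T_1$ be $T$ with these definable sorts and their coordinate maps. Let $T_2$ say that each projection has a section $s_\varphi$.

Models of $T_2$ are stable, since they are disjoint unions of a pure set and of equivalence relations with chosen representatives. The function $f_\varphi(y)$ is the $x$-coordinate of $s_\varphi(y)$. So the theory in (3) is presented by $(T_1,T_2)$.
\end{proof}

Part (1) is \cite[Theorem 5.15]{AKLL25} without its conditions on algebraic closure and amalgamation. It also contains \cite[Theorem 3.13]{AKLL25} on sums of Fra\"iss\'e limits. For example, a real closed field or an algebraically closed valued field remains NATP after adding a generic predicate, a generic linear order, or generic functions. For NSOP$_1$, parts (2) and (3) are due to Kruckman and Ramsey \cite{KR18}.

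\subsection{Parametrization}

Let $T$ be a complete one-sorted theory with infinite models. Let $T_{par}$ be the theory with sorts $P$ and $O$ in which each symbol of $T$ receives an extra argument from $P$, and which says that each element of $P$ turns $O$ into a model of $T$ (cf.\ \cite{Bau02,CR16}).

\begin{corollary}
If $T$ is NATP and $T_{par}$ has a model companion, then this model companion is NATP.
\end{corollary}

\begin{proof}
Add a sort $Z$, and let $\CL_\cap$ consist of a map $p:Z\to P$. Let $T_1$ say that each fibre of $p$ carries a model of $T$, with no relations between fibres. Let $T_2$ say that $(p,\rho):Z\to P\times O$ is a bijection, where $\rho$ is a new function symbol. Then $T_{par}$ is presented by $(T_1,T_2)$, and $T_2$ is stable.

Since $T$ is complete, every model of $T_1$ is elementarily equivalent to one whose fibres are all isomorphic to a single countable or uncountable model $N\models T$, and whose other two sorts are finite or of size $|N|$. Such a structure is interpretable in $N$. So $T_1$ is NATP, and Theorem \ref{thm:main} applies.
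\end{proof}

When $T$ is the theory of the limit of a Fra\"iss\'e class with strong amalgamation in a finite relational language, the model companion is the theory $T_{pfc}$ of \cite{CR16}. We recover \cite[Theorem 3.10]{AKLL25}.

\subsection{Generic structure on a definable abelian group}\label{ssec:groups}

Modules are stable, so Theorem \ref{thm:main} applies whenever the common reduct is a module.

The theory ACFO \cite{Tran} is the model companion of the theory of algebraically closed fields with a translation-invariant circular order on the multiplicative group. The latter theory is the union of ACF and the axioms for the circular order, over $\CL_\cap=\{\cdot,0,1\}$. A circularly ordered abelian group is definable in an ordered abelian group, its universal cover, so it is NIP by \cite{GS84}. Theorem \ref{thm:main} therefore shows at once that ACFO is NATP, which gives \cite[Theorem 7.11]{AKLL25}.

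Next, let $T$ be an NATP theory with a $\emptyset$-definable $K$-vector space $V$. Expand $T$ by an endomorphism of $V$, subject to any first-order conditions on the resulting $K[X]$-module. Add a sort for $V$, and let $\CL_\cap$ be the vector space language on that sort. The expanded theory is then presented by $T$ and a theory of modules. So its model companion is NATP whenever it exists. This contains Chini's theorem \cite{Chi26}. The NSOP$_1$ version confirms an expectation stated in the introduction of that paper.

\subsection{An NATP theory with the comb tree property}

A \emph{descending comb} is an antichain $X\subseteq\treo$ such that
\[
\eta_0\wedge\eta_2=\eta_1\wedge\eta_2\lhd\eta_0\wedge\eta_1\qquad\text{whenever }\eta_0\lex\eta_1\lex\eta_2\text{ in }X.
\]
A formula $\varphi(x,y)$ has \emph{CTP} if there are $k<\omega$ and $(a_\eta)_{\eta\in\treo}$ such that its instances are consistent along descending combs and $k$-inconsistent along chains \cite{Mut22,Han23}.

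Let $(N,\unlhd,\wedge)$ be the Fra\"iss\'e limit of the finite meet-trees. It is $\aleph_0$-categorical and NIP \cite[Section 2.3.1]{Sim15}, and we may regard $\treo$ as a substructure of it. Consider two sorts $N$ and $Z$, with $\CL_\cap=\emptyset$.
\begin{itemize}
\item Let $T_1$ be the theory of the tree $N$ together with a bijection $[\cdot,\cdot]:N^2\to Z$.
\item Let $T_2$ say that $N$ is infinite and that $E$ is an equivalence relation on $Z$ with infinitely many classes, all infinite.
\end{itemize}
Both theories are $\aleph_0$-categorical and NIP. The base is interpretable in a pure set and each $T_i^{eq}$ eliminates $\exists^\infty$, so $T^*_\cup$ exists by \cite[Section 2.2]{KTW22}.

\begin{theorem}\label{thm:ctp}
The theory $T^*_\cup$ is NATP, and it has a completion with CTP.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main} and Fact \ref{fact:implications}. For the second, let $\varphi(x,y)$ be the quantifier-free formula
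\[
x\perp y\quad\text{and}\quad E\big([x,x\wedge y],\,[y,y]\big).
\]
For $\eta\in\treo$, put
\[
a_\eta=\langle0,\eta(0),0,\eta(1),\dots,0,\eta(l(\eta)-1),0\rangle\in N.
\]
Then $\eta\lhd\nu$ implies $a_\eta\lhd a_\nu$, and $\eta\perp\nu$ implies $a_\eta\wedge a_\nu=a_{\eta\wedge\nu}$.

Assign distinct positive integers $n_X$ to the nonempty finite descending combs $X$. Let $\eta_X$ be the $\lex$-least element of $X$, and let $b_X$ be $a_{\eta_X}$ with its last entry replaced by $n_X$. The nodes $b_X$ are distinct from each other and from all the $a_\eta$.

For $\eta\in X$ we have $b_X\perp a_\eta$. The meet $b_X\wedge a_{\eta_X}$ has even length. For the other $\eta\in X$, the meet $b_X\wedge a_\eta=a_{\eta_X\wedge\eta}$ has odd length, and these meets are pairwise distinct because $X$ is a descending comb.

It follows that the elements $[a_\eta,a_\eta]$, for $\eta\in\treo$, and $[b_X,b_X\wedge a_\eta]$, for $\eta\in X$, are all distinct. They omit infinitely many elements of $Z$. So we can choose $E$ satisfying $T_2$ such that the $[a_\eta,a_\eta]$ are pairwise inequivalent and
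\[
E\big([b_X,b_X\wedge a_\eta],\,[a_\eta,a_\eta]\big)\qquad\text{whenever }\eta\in X.
\]
This gives a model of $T_\cup$. By Fact \ref{fact:fusion}, it embeds in a model $M$ of $T^*_\cup$.

In $M$, the node $b_X$ realizes $\{\varphi(x,a_\eta):\eta\in X\}$, so descending combs are consistent. Suppose that $\eta\lhd\nu$ and that $b$ realizes $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$. Since $b\perp a_\eta$ and $a_\eta\lhd a_\nu$, we have $b\wedge a_\eta=b\wedge a_\nu$. Then $[a_\eta,a_\eta]$ and $[a_\nu,a_\nu]$ are $E$-equivalent, a contradiction. So chains are $2$-inconsistent.
\end{proof}

A theory with CTP fails New Kim's Lemma \cite{Han23}, and therefore has BTP \cite{KR23}. This gives the following.

\begin{corollary}
NATP implies none of NCTP, New Kim's Lemma and NBTP. Each of these three properties can fail in an interpolative fusion of two NIP theories over a stable base.
\end{corollary}

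Proposition \ref{prop:unstable} shows that Theorem \ref{thm:local} fails over some NIP bases, but it says nothing about fusions that exist as first-order theories. We leave this case open.

\begin{question}
Suppose that the base is NIP, each $T_i$ is NATP, and the interpolative fusion $T^*_\cup$ exists. Must $T^*_\cup$ be NATP?
\end{question}

\end{document}
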